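\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GN}{G_{\mathrm N}}
\newcommand{\LUV}{\Lambda_{\mathrm{UV}}}

\begin{document}

\title{Exact obstructions to dynamical CPT symmetry restoration in quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated Renormalization Group flows suggest that quantum gravity does not restore a broken CPT symmetry at low energies. We derive this from the untruncated flow equation, for any gravitational action and with matter interactions included, assuming that the flow is regular and quasi-local.

The CPT-odd coefficient of the photon, divided by the squared electric charge, is exactly conserved. Scalar and fermion coefficients that couple to conserved currents have exactly vanishing anomalous dimensions, in contrast to earlier estimates. Each result leads to an observable that the flow cannot bring below its experimental bound without tuning. The gravitational Chern-Simons term is a further obstruction, with critical exponent exactly one at any interacting fixed point of metric gravity.

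Gravity does renormalize the singlet axial coupling, through the chiral anomaly. We obtain the leading, two-loop anomalous dimension in quadratic gravity. It reduces CPT violation, but only by a finite factor over an infinite range of scales.
\end{abstract}

\maketitle

\emph{Can quantum gravity hide CPT violation?}\\
The leading CPT-odd couplings of the Standard Model (SM) have the dimension of a mass \cite{CK}. If quantum gravity breaks CPT, their natural size is $10^{19}\,$GeV. Observations limit them to $10^{-43}\,$GeV for photons \cite{KM} and to $10^{-25}\,$GeV for electrons in Penning traps \cite{DK}. A CPT-violating theory therefore needs either a Renormalization Group (RG) flow that erases these couplings, making CPT \emph{emergent}, or very special initial conditions.

Eichhorn and Schiffer \cite{ES} calculated the effect of metric fluctuations on these couplings; see also the review \cite{review}. They found that the couplings generically grow towards the infrared (IR), and inferred that CPT is not emergent. That inference rests on the signs of anomalous dimensions in a truncation. It leaves open whether omitted operators, matter interactions or strong gravitational coupling change the outcome. Moreover, in part of their parameter space only the fermionic couplings grow, and for the massless fermions considered there a field redefinition removes these couplings from the classical action.

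Here we replace the truncated anomalous dimensions by exact ones and connect them to observables. The conclusion of \cite{ES} survives under much weaker assumptions, although the growth found there for scalars and fermions does not.\\

\emph{CPT-odd couplings of matter and of the metric}\\
We work in Euclidean signature. The CPT-odd terms for a complex scalar, for Dirac fermions \cite{CK}, for the photon \cite{CFJ} and for the metric \cite{JP} are
\begin{align}
S_\phi&=i\int_x\sqrt g\,(k_\phi)_\mu\left(\phi\,\partial^\mu\phi^*-\phi^*\partial^\mu\phi\right),\\
S_\psi&=i\int_x\sqrt g\;\bar\psi\gamma^\mu\left(a_\mu+b_\mu\gamma_5\right)\psi,\label{eq:Spsi}\\
S_\kappa&=\frac i2\int_x\kappa_\mu\,\epsilon^{\mu\nu\rho\sigma}A_\nu F_{\rho\sigma},\\
S_\zeta&=i\int_x(\zeta_\mu x^\mu)\,R\tilde R .\label{eq:Szeta}
\end{align}
Here $\epsilon$ is the Levi-Civita symbol and $R\tilde R=\frac12\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu ab}R_{\rho\sigma}{}^{ab}$. The coefficients are constant covectors of mass dimension one, held fixed while the metric fluctuates.

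The Maxwell term is normalized to $F^2/(4e^2)$, so the measured photon coefficient is $k_{AF}=e^2\kappa$. Up to conventional phases, $k_\phi$, $a$, $b$ and $k_{AF}$ are the couplings $g_\phi n$, $g_\psi n$, $h_\psi n$ and $g_\gamma n$ of \cite{ES}. The term $S_\zeta$ was not included there. It must be, because it mixes with $b$.

Following \cite{ES}, we describe the flow of a coupling $c$ by $\partial_t c=f\,c$, where $t=\ln k$ and $k$ is the RG scale. Suppression in the IR requires $f>0$. At a fixed point, the critical exponent of $c/k$ is $\theta=1-f$.\\

\emph{Exact flow of the CPT-odd couplings}\\
The effective average action obeys \cite{Wetterich}
\be
\partial_t\Gamma_k=\tfrac12\STr\left[\cG\,\partial_t\cR\right],\qquad
\cG=\big(\Gamma^{(2)}_k+\cR\big)^{-1},\label{eq:flow}
\ee
with IR regulator $\cR$. We make no ansatz for $\Gamma_k$. We assume that the flow is regular and quasi-local, meaning that for $k>0$ the regulated propagator exists and the integrand of the trace has a derivative expansion. Proofs are given in the supplemental material.

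\begin{theorem}\label{th:CS}
Let the regulator be independent of the CPT-odd coefficients.

(a) If $\Gamma_k$ and the regulator respect background gauge invariance for an unbroken $U(1)$, then
\be
\partial_t\kappa_\mu=0,\qquad\text{i.e.,}\qquad f_\gamma=\partial_t\ln e^2 .\label{eq:kappa}
\ee
This holds for any gravitational action, any charged or neutral matter, and CPT-violating operators of any dimension and size.

(b) If they respect background diffeomorphism invariance, with CPT violation carried by background covectors, then $\partial_t\zeta_\mu=0$ to linear order in those covectors.
\end{theorem}

The reason is that the right-hand side of Eq.~\eqref{eq:flow} is the integral of a gauge-invariant density, whereas a Chern-Simons term is not. This idea goes back to Coleman and Hill \cite{CH} and to Coleman and Glashow \cite{CG}. It has been developed for perturbative CPT-violating QED \cite{PV,Brito} and for fermion loops in an external metric \cite{Altschul}; see \cite{3d} for related RG studies in three dimensions. Theorem~\ref{th:CS} includes all graviton loops and all insertions of the Chern-Simons terms themselves. The cancellation of vertex diagrams noticed in \cite{ES} is its lowest-order instance.

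The other couplings multiply Noether currents. It is well known that such terms can be generated or removed by a position-dependent phase \cite{CK}. The standard regulator is not invariant under this transformation, but its effect can be found in closed form.

\begin{theorem}\label{th:Q}
Let $\Gamma_k$ be a translation-invariant solution of Eq.~\eqref{eq:flow} on a flat background. Let $Q$ generate a linearly realized global internal symmetry of $\Gamma_k$ and $\cR$, and let $n_\mu$ be constant.

(a) $\Gamma_k[e^{i n\cdot x\,Q}\Phi]$ is a translation-invariant solution for the regulator $\cR(p+nQ)$.

(b) For the original regulator, the flow linearized about $\Gamma_k$ is solved by
\be
\mathcal O_k=\frac{\mathrm d}{\mathrm d\varepsilon}\Gamma_k[e^{i\varepsilon n\cdot x\,Q}\Phi]\Big|_{\varepsilon=0}
-\tfrac12\STr\left[\cG\,\cR'\right],\label{eq:O}
\ee
where $\cR'=\frac{\mathrm d}{\mathrm d\varepsilon}\cR(p+\varepsilon nQ)|_{\varepsilon=0}$.

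(c) At a fixed point, $\mathcal O_k$ is an eigenperturbation with $\theta=1$, i.e., $f=0$, in every gauge and for every such regulator.
\end{theorem}

Eq.~\eqref{eq:O} is a redundant operator in the sense of Wegner \cite{Wegner}. Exact vector eigenoperators have been constructed by similar methods in the Ising model \cite{DTW}. The operator ceases to be redundant once a mass breaks $Q$, which we use below.

Theorem~\ref{th:Q} applies to $k_\phi$, to $a$, and to the flavor-traceless part of $b$. A $b$ common to $N$ Dirac fermions needs more care, because the axial rotation is anomalous. The stationary direction is then $\zeta=Nb/(192\pi^2)$, and departures from it can run. Gravity with the Weyl-squared term $C^2/(2\lambda)$ is renormalizable, so there the running has a universal leading coefficient. For minimally coupled fermions we find
\be
\partial_t b_\mu=f_5\Big(b_\mu-\frac{192\pi^2}{N}\zeta_\mu\Big),\quad
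f_5=\frac{5N}{32}\Big(\frac{\lambda}{16\pi^2}\Big)^{2},\label{eq:f5}
\ee
up to higher loop orders.

These results change the picture of \cite{ES} as follows.
\begin{itemize}
\item For photons, $k_{AF}$ runs only through the charge. The disputed size of the gravitational correction to $e$ \cite{NA,review} does not affect $\kappa$.
\item For fermions, the value $f_\psi=-G(41-44\Lambda)/[80\pi(1-2\Lambda)^2]$ is replaced by zero for all conserved currents. Here $G$ and $\Lambda$ are the dimensionless Newton and cosmological constants. The standard regulator adds only a total scale derivative, which vanishes at fixed points and does not accumulate along the flow.
\item For scalars, $f_\phi=0$ to all orders. The $\mathcal O(G^2)$ term of \cite{ES} is canceled by an omitted CPT-odd interaction, so the region with $f_\phi>0$ disappears.
\item For the singlet axial coupling, the leading universal effect has the sign that suppresses CPT violation. However, $\lambda$ is asymptotically free, and at this order
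\be
\int_t^\infty f_5\,\mathrm dt'<\frac{25}{16}\,\frac{\lambda(t)}{16\pi^2}\label{eq:bound}
\ee
for any number of fermions.
\end{itemize}

\emph{The cost of meeting the experimental bounds}\\
Electromagnetism is unbroken and all charged particles are massive. We can therefore integrate Eq.~\eqref{eq:kappa} from the cutoff $\LUV$ to the scale of observations:
\be
k_{AF}(0)=\frac{e^2(0)}{e^2(\LUV)}\,k_{AF}(\LUV).\label{eq:IR}
\ee
Starting from the Planck scale, 62 orders of magnitude of suppression are needed. With $e^2(0)\approx0.09$, even $e(\LUV)=4\pi$ supplies fewer than four. Whatever the value of $e(\LUV)$, the observational limit is a bound on the microscopic theory,
\be
|\kappa_\mu(\LUV)|\lesssim10^{-42}\,\mathrm{GeV}.
\ee
It holds however strongly, and over however many decades, the metric fluctuates. Initial conditions with CPT-symmetric IR physics must lie on the surface $\kappa_\mu=0$, which has codimension four. They contain no open set, so CPT is not emergent.

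Theorem~\ref{th:CS} also shows that $\kappa=0$ is stable. A CPT-violating theory with a structural reason for $\kappa(\LUV)=0$ thus passes the photon test.\footnote{The finite, regularization-dependent term induced by $b$ \cite{JK} is part of this initial value.} It faces a second obstruction if gravity preserves the chiral symmetries of the SM.

Let $Q$ be the number of right-handed electrons minus that of right-handed muons. Its gauge and gravitational anomalies cancel, so the corresponding perturbation involves no Chern-Simons term. For vanishing Yukawa couplings $y_e,y_\mu$, Theorem~\ref{th:Q}(a) shifts the momentum of $e_R$ by exactly $n$ at all scales and leaves that of $e_L$ unchanged. Terms linear in $y_e$ or $y_\mu$ carry chiral charge and cannot enter a chirality-preserving two-point function. Hence the electron coefficient at the electroweak scale changes by
\be
\delta b^{\,e}_\mu=\tfrac12 n_\mu\left[1+\mathcal O(y_e^2,y_\mu^2)\right],\label{eq:be}
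\ee
to all orders in the gravitational, gauge and top Yukawa couplings. Only perturbative SM corrections follow at lower scales. The electron is massive, so $b^{\,e}$ cannot be rotated away, and the limit of $10^{-25}\,$GeV constrains the microscopic parameter $n$ directly.\\

\emph{CPT violation in asymptotic safety}\\
In asymptotic safety, CPT symmetry would be a prediction if all CPT-odd perturbations of the fixed point were irrelevant. Theorem~\ref{th:CS}(b) excludes this even in pure gravity.

For canonically normalized gravitons, $S_\zeta$ is a dimension-five operator, with dimensionless strength $G\,\zeta/k$. In the classical regime $G\propto k^2$, and this strength decreases towards the IR. At an interacting fixed point $G$ is a nonzero constant. Since $\zeta$ is conserved, the strength grows exactly as $1/k$. Every CPT-symmetric interacting fixed point of metric gravity therefore has a CPT-odd direction with $\theta=1$, whatever its matter content.

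Each global symmetry of the fixed point adds another. Take the SM with Dirac neutrinos, in the vertex expansion, which does not see instantons. Without Yukawa couplings its internal symmetry includes $U(3)^6\times U(1)$, with 55 generators. A nonzero top Yukawa coupling, as in \cite{EH}, breaks $U(3)^2\times U(1)$ to $U(2)^2\times U(1)^2$ and leaves 46. The observed masses and mixings preserve only hypercharge, baryon number and lepton number. A fixed point with these 46 generators thus has at least 43 CPT-odd covector couplings with $\theta=1$ that no flavor rotation removes in the IR. Setting them to zero is consistent, as noted in \cite{ES}, but it is a choice of trajectory.\\

\emph{Conclusions and outlook}\\
The failure of CPT symmetry to emerge follows from symmetry and locality, and does not depend on the sign of a graviton loop. Gauge invariance carries $\kappa$ unchanged from the cutoff to the IR. Chiral symmetry does the same for the axial coupling of the electron, up to the squares of small Yukawa couplings.

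Our results concern regular, quasi-local Euclidean flows. We have not proved that such a flow, or a fixed point, exists for a given model. Eq.~\eqref{eq:f5} is a leading-order result in quadratic gravity, and we do not determine the corresponding exponent at an interacting fixed point. We also do not determine the exponents of the different operators obtained by holding a unit vector fixed instead of a covector.

The theorems show what a CPT-violating theory must do to avoid tuning. It must enforce $\kappa=0$ microscopically. It must also forbid the perturbation behind Eq.~\eqref{eq:be}, or else break the chiral symmetries of the light fermions strongly in the gravitational regime. The last possibility deserves study in approaches to quantum gravity that have no global symmetries.

\section*{Supplemental material}

\section{Setup and assumptions}

The multiplet $\Phi$ contains all fluctuation fields, including the metric fluctuation $h_{\mu\nu}$ and the ghosts. The action may also depend on background fields $\bar g$ and $\bar A$. We write Eq.~\eqref{eq:flow} as
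\be
\partial_t\Gamma_k=\int_x\rho(x),\qquad
\rho(x)=\tfrac12\operatorname{str}\,(\cG\,\partial_t\cR)(x,x),\label{eq:rho}
\ee
where $\operatorname{str}$ runs over discrete indices only.

The coefficients of $\rho$ in an expansion in fields are one-loop integrals of full vertices and regulated propagators, cut off by $\partial_t\cR$. Our assumption is that they exist and are smooth near zero external momentum for $k>0$. This is the usual prerequisite for defining running couplings by a derivative expansion. As usual, regulator insertions vanish for $k\to0$ at fixed generic momenta.

We define $\kappa$, $e$ and $\zeta$ from the dependence of $\Gamma_k$ on $\bar A$ and $\bar g$ at $\Phi=0$. For $k\to0$ this functional becomes the gauge-invariant effective action \cite{Abbott}. The limit is smooth for $\kappa$: below the lightest charged mass only neutral fields remain, and they couple to the photon through $F_{\mu\nu}$ by power-suppressed interactions. Without charged matter, as in \cite{ES}, the regulator does not contain $\bar A$, and the background and fluctuation definitions of $\kappa$ agree at every $k$.

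\section{Proof of $\partial_t\kappa=0$ and $\partial_t\zeta=0$}

\emph{Theorem \ref{th:CS}(a).} Let $\bar A\to\bar A+\partial\omega$ and $\Phi\to U\Phi$, where $\omega$ has compact support and $U(x)$ is the corresponding phase matrix. The functional $\Gamma_k$ is invariant, including its Chern-Simons term, and so is the regulator term. Thus $\Gamma^{(2)}_k$ and $\cR$ both transform as $X\to (U^{-1})^TXU^{-1}$, and
\be
(\cG\,\partial_t\cR)(x,y)\to U(x)\,(\cG\,\partial_t\cR)(x,y)\,U(y)^{-1}.
\ee
It follows that $\rho(x)$ is invariant at each point.

At $\Phi=0$, the part of $\rho$ quadratic in $\bar A$ is
\be
\frac12\int_{p,p'}e^{i(p+p')x}\rho^{\mu\nu}(p,p')\,\bar A_\mu(p)\bar A_\nu(p').
\ee
We have not integrated over $x$, so $p$ and $p'$ are independent. Invariance gives
\be
p_\mu\rho^{\mu\nu}(p,p')=0=p'_\nu\rho^{\mu\nu}(p,p').
\ee
Differentiating the first identity with respect to $p$ at $p=0$ yields $\rho^{\mu\nu}(0,p')=0$. Likewise $\rho^{\mu\nu}(p,0)=0$. By smoothness, $\rho^{\mu\nu}=\mathcal O(|p||p'|)$.

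The flow of the photon two-point function is therefore $\rho^{\mu\nu}(p,-p)=\mathcal O(p^2)$. Since $\kappa$ is the coefficient of the term linear in $p$, it does not flow. Neither Lorentz symmetry nor CPT was used.

A constant neutral scalar background, such as the Higgs field, does not alter the argument. Nor can $\kappa$ depend on such a field, since gauge invariance would then fail where the field varies. Following a running minimum of the potential therefore adds no term. \hfill$\square$

\emph{Theorem \ref{th:CS}(b).} The same argument for background diffeomorphisms and frame rotations shows that $\rho$ is a scalar density, if the CPT-odd covectors are transformed along with $\bar g$. Let $n$ be one of them. To linear order, the derivative expansion of $\rho/\sqrt{\bar g}$ consists of complete contractions of $n$, the curvature and their covariant derivatives.

The term $S_\zeta$ has three derivatives and one $\epsilon$ tensor. After integration by parts, every contribution of this type to $\int_x\rho$ is a contraction of $n_a\bar\nabla_b\bar R_{cdef}$ with one $\epsilon$ and one metric. If $\epsilon$ meets at least three curvature indices, the contraction vanishes by the first Bianchi identity. Otherwise $\epsilon$ meets $a$, $b$ and two curvature indices, and the other two are traced. The result vanishes because the Ricci tensor is symmetric.

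The flow thus contains no term of this type. On the other hand, $S_\zeta$ is nonzero, see Eq.~\eqref{eq:CSquad}. Hence $\partial_t\zeta=0$. \hfill$\square$

\section{Proof of $f_\phi=f_\psi=0$}

We write the formulas for commuting fields. Anticommuting components follow by the usual sign rule. A dot denotes $\partial_t$.

\emph{Theorem \ref{th:Q}(a).} Set $U=e^{in\cdot xQ}$, $\Gamma^U[\Phi]=\Gamma_k[U\Phi]$ and $\cR^U=U^T\cR U$. In momentum space $\cR^U$ is $\cR(p+nQ)$. By the chain rule,
\be
\cG^U[\Phi]=U^{-1}\,\cG[U\Phi]\,(U^{-1})^T .
\ee
Because $U$ is independent of $k$, the kernel $\cG^U\dot\cR^U$ equals $U^{-1}\cG\dot\cR\,U$. The factors of $U$ cancel in Eq.~\eqref{eq:rho}, so $\Gamma^U$ solves the flow equation. A translation changes $U$ by a constant $Q$ rotation, so $\Gamma^U$ is translation invariant. Its vertices are those of $\Gamma_k$, with $p\to p+qn$ on each leg of charge $q$.

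\emph{Theorem \ref{th:Q}(b).} The linearized flow is $\dot{\mathcal O}=\mathcal L\mathcal O$, with
\be
\mathcal L\mathcal O=-\tfrac12\STr\big[\mathcal O^{(2)}\cG\dot\cR\cG\big].
\ee
For a symmetric kernel $M$, define $T_M=\frac12\STr[\cG M]$. Then $\dot\Gamma_k=T_{\dot\cR}$, and Eq.~\eqref{eq:O} reads $\mathcal O_k=W-T_{\cR'}$, where $W$ is its first term. Differentiating the solution of part (a) with respect to $n$ gives
\be
\dot W=\mathcal LW+J,\qquad
J=\tfrac12\STr\big[\cG\dot\cR'-\cG\cR'\cG\dot\cR\big].\label{eq:W}
\ee
Direct differentiation of $T_{\cR'}$ gives
\be
\partial_t T_{\cR'}=J-\tfrac12\STr\big[T_{\dot\cR}^{(2)}\,\cG\cR'\cG\big].\label{eq:T}
\ee
Write $\hat M=\cG M\cG$ and denote field derivatives by indices. Then
\begin{align}
\STr\big[T_M^{(2)}\hat N\big]={}&-\tfrac12\Gamma_{abcd}\,\hat M^{cd}\hat N^{ab}\notag\\
&+\Gamma_{acd}\,\cG^{de}\,\Gamma_{bfe}\,\hat M^{cf}\hat N^{ab}.
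\end{align}
The vertices are symmetric, so both terms are symmetric under $M\leftrightarrow N$. This expresses the fact that two variations of the regulator commute, cf.~\cite{Pawlowski}. The last term in Eq.~\eqref{eq:T} therefore equals $\mathcal LT_{\cR'}$. Subtracting Eq.~\eqref{eq:T} from Eq.~\eqref{eq:W} gives $\dot{\mathcal O}_k=\mathcal L\mathcal O_k$.

\emph{Theorem \ref{th:Q}(c).} At a fixed point, $\Gamma_k$ and the regulator term are independent of $k$ when written in terms of $\tilde x=kx$ and rescaled fields $\tilde\Phi$. The rescaling commutes with $Q$, and $n\cdot x=(n/k)\cdot\tilde x$. Hence
\be
\mathcal O_k[\Phi]=\frac{n_\mu}{k}\,\mathcal O^\mu_*[\tilde\Phi],
\ee
which is scaling with $\theta=1$. The perturbation is nonzero: for $k\to0$ the regulator term drops out, and the two-point function of a field of charge $q$ changes by $q\,n\cdot\partial_p\Gamma^{(2)}(p)$. For the same reason, independent generators give independent perturbations. \hfill$\square$

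For the scalar phase and for the vector and axial phases of the fermions, part (a) gives $k_\phi=n$, $a=n$ and $b=n$, respectively, at all scales. With the original regulator, part (b) gives $n(1+\Delta)$ instead, where $\Delta$ is the projection of $-T_{\cR'}$ onto the coupling. It depends only on the dimensionless vertices of $\Gamma_k$ at the same scale. The apparent anomalous dimension is thus a total derivative,
\be
f_{\rm app}=\partial_t\ln(1+\Delta).\label{eq:fapp}
\ee

\section{Comparison with the truncated flow}

\emph{Scalars.} The CPT-even scalar action of \cite{ES} is shift symmetric. Every interaction vertex therefore carries a factor of momentum for each scalar leg. The scalar two-point function of $T_{\cR'}$ is then $\mathcal O(p^2)$, whereas $k_\phi$ multiplies the term linear in $p$. Thus $\Delta=0$ identically.

In \cite{ES}, a nonzero $f_\phi$ arises from the tadpole of $K_2(\partial\phi^*\cdot\partial\phi)^2$, which renormalizes the kinetic term. The exact solution also contains the quartic vertex obtained from this one by $\partial\phi\to(\partial+in)\phi$. Its tadpole renormalizes $S_\phi$ by the same amount.

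\emph{Fermions.} We evaluate $\Delta$ to order $G$ with the action, gauge and regulator of \cite{ES}. The gauge condition $q^\nu h_{\mu\nu}=\frac12q_\mu h$ leaves
\be
h_{\mu\nu}=h^{\rm TT}_{\mu\nu}+\tfrac13 s\,(\delta_{\mu\nu}-\hat q_\mu\hat q_\nu)+s\,\hat q_\mu\hat q_\nu ,
\ee
where $\hat q=q/|q|$. The quadratic Einstein-Hilbert action is
\be
\frac{1}{16\pi\GN}\int_q(q^2-2\Lambda k^2)\Big[\tfrac14|h^{\rm TT}|^2-\tfrac16|s|^2\Big].
\ee
For $x=|q|/k<1$, the regulated propagator of $s$ is therefore $D_s=-48\pi\GN/[k^2(1-2\Lambda)]$.

We drop a common factor $i$ from all fermion bilinears. The regulator is $\slashed q\,r$, with $r=1/x-1$ for $x<1$ and $r=0$ otherwise. The propagator is $P=[\slashed q(1+r)]^{-1}$. At zero external momentum the one-graviton vertex is
\be
v=\tfrac14\left(h\slashed q-h^{\mu\nu}\gamma_\mu q_\nu\right)=\tfrac14 s\,\slashed q .\label{eq:v}
\ee
Only the self-energy diagram $-\langle vPv\rangle$ contains the fermion regulator. The term $-T_{\cR'}$ replaces $P$ in it by $P\,[n\cdot\partial_q(\slashed q r)]\,P$. The angular average of the bracket is $\slashed n\,(r+\frac14x\,\partial_xr)$. With $G=\GN k^2$,
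\begin{align}
\Delta&=-\frac1{16}\int_qD_s\,\frac{r+\frac14x\,\partial_xr}{(1+r)^2}\notag\\
&=\frac{3G}{8\pi(1-2\Lambda)}\int_0^1\!\mathrm dx\,x^3\Big(\frac34x-x^2\Big)\notag\\
&=-\frac{G}{160\pi(1-2\Lambda)}.
\end{align}
By Eq.~\eqref{eq:fapp}, this produces no running when $G$ and $\Lambda$ are at a fixed point. A one-loop calculation instead differentiates with the canonical flows $\dot G=2G$ and $\dot\Lambda=-2\Lambda$, which gives
\be
f_{\rm app}=-\frac{G\,(1-4\Lambda)}{80\pi(1-2\Lambda)^2}.\label{eq:oneloop}
\ee
Inserting fixed-point values here would yield a spurious exponent. The higher-order terms that cancel $2G$ in $\dot G$ also enter $f_{\rm app}$.

Eq.~\eqref{eq:oneloop} still differs from the value in \cite{ES}. The diagram with $\slashed n$ inserted on the internal fermion line contributes
\be
f_\triangle=\frac1{16}\,\partial_t\!\int_q\frac{D_s}{(1+r)^2}=\frac{G\,(1-\Lambda)}{4\pi(1-2\Lambda)^2}
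\ee
to Eq.~\eqref{eq:oneloop}. Reversing its sign reproduces their expression, including the dependence on $\Lambda$:
\be
f_{\rm app}-2f_\triangle=-\frac{G\,(41-44\Lambda)}{80\pi(1-2\Lambda)^2}.
\ee
Individual diagrams are not listed in \cite{ES}, so we cannot confirm that this is the origin of the difference. Our sign is fixed by the Ward identity: without a regulator, the insertion $-P\slashed nP$ must equal $n\cdot\partial_qP$.

\section{Derivation of $f_5>0$}

We compute the one-loop mixing of $\zeta$ into $b$. The anomaly then determines the two-loop diagonal entry, as in gauge theories \cite{Adler}. The Dirac matrices are Hermitian, with $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\epsilon_{1234}=1$, so that $\gamma_{abc}=\epsilon_{dabc}\gamma_d\gamma_5$. The spinor derivative is $\nabla_\mu=\partial_\mu+\frac14\omega_{\mu ab}\gamma^{ab}$.

\emph{Vertices.} Define
\be
I^\mu=\epsilon^{\mu\nu\rho\sigma}h_{\nu\alpha}\partial_\rho h_{\sigma\alpha},\qquad m_\mu I^\mu=h\,\mathcal C_m h .
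\ee
On transverse tensors, $\mathcal C_m$ is $\frac12|q|\,m_\perp\!\cdot\mathbf J$ up to an overall sign. Here $\mathbf J$ generates rotations in the three-space orthogonal to $q$. For spin two, $\tr J_iJ_j=10\,\delta_{ij}$. Averaging over the direction of $q$ gives
\be
\tr\,\mathcal C_m\mathcal C_\zeta=\tfrac52q^2\,m_\perp\!\cdot\zeta_\perp\;\to\;\tfrac{15}8\,q^2\,m\cdot\zeta .\label{eq:trace}
\ee

To quadratic order, $R\tilde R=2\partial_\mu(\epsilon^{\mu\nu\rho\sigma}\omega_{\nu ab}\partial_\rho\omega_{\sigma ab})$, with $\omega_{\nu ab}=\frac12(\partial_bh_{\nu a}-\partial_ah_{\nu b})$. Longitudinal and trace modes drop out of Eq.~\eqref{eq:Szeta}, leaving
\be
S_\zeta=-i\int_qh^{\rm TT}\,q^2\,\mathcal C_\zeta\,h^{\rm TT}.\label{eq:CSquad}
\ee
The vertex \eqref{eq:v} vanishes on $h^{\rm TT}$, so only the two-graviton vertex contributes. At zero fermion momentum it comes from $\frac14\omega_{abc}\bar\psi\gamma^{abc}\psi$. For the symmetric vierbein, the identity $e_a\wedge\mathrm de^a=\omega_{abc}\,e^a\wedge e^b\wedge e^c$ gives $\epsilon_{dabc}\omega_{abc}=\frac14I_d$. The vertex is therefore
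\be
\tfrac1{16}\,I_\mu\,\bar\psi\gamma^\mu\gamma_5\psi .\label{eq:seagull}
\ee

\emph{Mixing.} The action $\int C^2/(2\lambda)$ gives the TT propagator $2\lambda/q^4$ at large momentum. It is independent of the gauge fixing and of the $R^2$ coupling. One insertion of Eq.~\eqref{eq:CSquad} changes it by $2iq^2\mathcal C_\zeta(2\lambda/q^4)^2$. With Eq.~\eqref{eq:trace},
\be
\langle I_\mu\rangle=15i\lambda^2\zeta_\mu\int_q\frac1{q^4}
=\frac{15i\lambda^2}{8\pi^2}\,\zeta_\mu\ln\frac{\LUV}{k}.
\ee
Comparing Eqs.~\eqref{eq:Spsi} and \eqref{eq:seagull} gives $i\,\delta b_\mu=\langle I_\mu\rangle/16$. Hence
\be
\partial_tb_\mu=f_5\,b_\mu-\frac{15\lambda^2}{128\pi^2}\,\zeta_\mu ,\label{eq:mix}
\ee
with $f_5$ still to be determined.

\emph{Anomaly.} With $\vartheta=b\cdot x$, we have $\slashed\nabla+i\slashed b\gamma_5=e^{i\vartheta\gamma_5}\slashed\nabla e^{i\vartheta\gamma_5}$. In a covariant regularization, $\ln\det\slashed\nabla$ changes by $2i\int_x\vartheta\,\mathcal A$ per Dirac fermion, where \cite{anomaly}
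\be
\mathcal A=\frac{\sqrt g}{16\pi^2}\,\frac1{12}\tr\left(\gamma_5\Omega_{\mu\nu}\Omega^{\mu\nu}\right)=\frac{R\tilde R}{384\pi^2}
\ee
and $\Omega_{\mu\nu}=\frac14R_{\mu\nu ab}\gamma^{ab}$. The couplings $(b,\zeta)$ are therefore equivalent to $(0,\zeta-Nb/192\pi^2)$.

The line $\zeta=Nb/(192\pi^2)$ is obtained from the CPT-symmetric theory by a $k$-independent change of variables, so it is stationary. Here $b$ is normalized so that the flavor-traceless axial currents obey their Ward identities. A further finite renormalization of the singlet starts at two loops and affects the flow only at three. Stationarity in Eq.~\eqref{eq:mix} requires
\be
f_5=\frac{15\lambda^2}{128\pi^2}\,\frac{N}{192\pi^2}=\frac{5N}{32}\Big(\frac\lambda{16\pi^2}\Big)^2,
\ee
which proves Eq.~\eqref{eq:f5}.

As a check of signs and normalization, consider QED with the term $i\int_x(\xi\cdot x)F\tilde F$. The same steps give $\partial_tb=\frac{3e^4}{4\pi^2}(\xi+\frac{Nb}{8\pi^2})$. The diagonal entry is $3N\alpha^2/(2\pi^2)$, the known two-loop anomalous dimension of the axial current \cite{Adler}.

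\emph{Total suppression.} The one-loop flow of $\lambda$ is $\partial_t\lambda=-B\lambda^2/(16\pi^2)$, with
\be
B=\frac{133}{10}+\frac N{10}+\frac{N_V}5+\frac{N_S}{60}
\ee
for $N_V$ vectors and $N_S$ real scalars \cite{SS}. It follows that
\be
\int_t^\infty f_5\,\mathrm dt'=\frac{5N}{32B}\,\frac{\lambda(t)}{16\pi^2}.
\ee
Since $B>N/10$, this gives Eq.~\eqref{eq:bound}.

\end{document}
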